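\documentclass[reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[T1]{fontenc}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}{Lemma}[section]
\newtheorem{proposition}{Proposition}[section]
\theoremstyle{definition}
\newtheorem{definition}{Definition}[section]
\newtheorem{remark}{Remark}[section]
\numberwithin{equation}{section}

\newcommand{\R}{{\bf R}}
\DeclareMathOperator*{\essinf}{ess\,inf}

\begin{document}

\title[Solvability of a time-fractional semilinear heat equation]
{Short proofs of the solvability conditions for a time-fractional semilinear heat equation, and of the collapse in the classical limit}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
This paper deals with nonnegative solutions of
\[
{}^{C}\partial_t^\alpha u-\Delta u=u^p,\quad t>0,\ x\in\R^N,\qquad u(0)=\mu,
\]
where $0<\alpha<1$, $p>1$, and $\mu$ is a nonnegative Radon measure. Hisa and Kojima found necessary conditions and sufficient conditions for solvability. For $p=1+2/N$ they deduced the rates at which global and local solvability are lost as $\alpha\to1-0$. We give short, self-contained proofs of all five of their theorems, with explicit dependence on $\alpha$. For the necessary conditions we follow the essential infimum of the solution over a ball of radius $t^{\alpha/2}$. This quantity is automatically finite, and a lower bound for the kernels near the diagonal suffices to derive a scalar inequality for it. Both sufficient conditions come from one monotone iteration.
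\end{abstract}

\maketitle

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\section{Introduction}
%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%

\subsection{Background.}
Let $N\ge1$, $p>1$, and $0<\alpha<1$. Given a nonnegative Radon measure $\mu$ on $\R^N$, we look for nonnegative solutions of
\begin{equation}\label{P}
\left\{
\begin{aligned}
{}^{C}\partial_t^\alpha u-\Delta u&=u^p, && t>0,\ x\in\R^N,\\
u(0)&=\mu && \text{in }\R^N,
\end{aligned}
\right.
\end{equation}
where ${}^{C}\partial_t^\alpha$ stands for the Caputo derivative. Write $p_F:=1+2/N$.

For $\alpha=1$ this is the problem of Fujita \cite{Fujita}. At $p=p_F$ it has no nontrivial global solution, and some integrable data admit no solution at all; see \cite{BP,HI}. For $\alpha<1$ and $p=p_F$ the situation is different. Small integrable data give global solutions \cite{ZS}, and all integrable data give local ones \cite{GMS}. Related existence theories are developed in \cite{CQW,OZ}.

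Kojima \cite{K1} began the quantitative study of the passage from one regime to the other. Hisa and Kojima \cite{HK} then obtained two-sided estimates for this \emph{collapse} of solvability, as a consequence of necessary conditions and sufficient conditions on $\mu$. Their argument uses Gaussian averages of the solution, Mittag-Leffler functions, uniformly local Lebesgue spaces, and Besov--Morrey spaces. We ask the following.

\medskip
\noindent\textbf{Question.} \textit{How much information about the linear problem do these results require?}
\medskip

We show that the moment bound \eqref{mom} below and the formula for the Gauss kernel are enough.

\subsection{Notation and the notion of solution.}
The open ball with center $z$ and radius $\sigma$ is $B(z;\sigma)$. A nonnegative function $f$ is identified with the measure $f\,dx$. Put
\[
G(t,x):=(4\pi t)^{-\frac N2}e^{-\frac{|x|^2}{4t}},\qquad e^{t\Delta}\mu:=G(t,\cdot)*\mu,
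\]
\[
P_\alpha(t)\mu:=\int_0^\infty h_\alpha(\theta)e^{t^\alpha\theta\Delta}\mu\,d\theta,\qquad
S_\alpha(t)\mu:=\int_0^\infty \theta h_\alpha(\theta)e^{t^\alpha\theta\Delta}\mu\,d\theta .
\]
Here $h_\alpha$ is the Wright-type probability density on $(0,\infty)$. Its moments are classical (see \cite[Lemma~2.4]{OZ}), and since $\Gamma\ge1/2$ on $(0,\infty)$ they satisfy
\begin{equation}\label{mom}
\int_0^\infty\theta^\delta h_\alpha(\theta)\,d\theta=\frac{\Gamma(1+\delta)}{\Gamma(1+\alpha\delta)}\le2\Gamma(1+\delta),\qquad\delta>-1 .
\end{equation}
We use nothing else about $h_\alpha$. The positive constants $c$ and $C$ may change from line to line, and they never depend on $\alpha$, $T$, or $\mu$.

For a measurable function $u\ge0$, define the $[0,\infty]$-valued function
\[
\Phi[u](t):=P_\alpha(t)\mu+\alpha\int_0^t(t-s)^{\alpha-1}S_\alpha(t-s)u(s)^p\,ds .
\]
Changing $u$ on a null set does not change $\Phi[u]$, so we may take $u$ to be Borel. We adopt the notion of solution used in \cite{HK}.

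\begin{definition}
Let $0<T\le\infty$. A measurable function $u\ge0$ is a \emph{solution} of \eqref{P} in $[0,T)\times\R^N$ if $\infty>u=\Phi[u]$ almost everywhere in $(0,T)\times\R^N$. It is a \emph{supersolution} if $\infty>u\ge\Phi[u]$ almost everywhere there.
\end{definition}

\subsection{Main results I (conditions for solvability).}
Theorems~\ref{T1}--\ref{T5} are the five theorems of \cite{HK}, in the same order, with the dependence of the constants on $\alpha$ written out. We start with the necessary conditions.

\begin{theorem}\label{T1}
There is $C=C(N,p)$ with the following property. If \eqref{P} has a supersolution in $[0,T)\times\R^N$, where $0<T<\infty$, then
\begin{equation}\label{nec1}
\sup_{z\in\R^N}\mu(B(z;\sigma))\le C\alpha^{-\frac1{p-1}}\sigma^{N-\frac2{p-1}},\qquad0<\sigma\le T^{\frac\alpha2}.
\end{equation}
When $p=p_F$, one also has
\begin{equation}\label{nec2}
\sup_{z\in\R^N}\mu(B(z;\sigma))\le C\alpha^{-\frac N2}\left(\int_{\sigma^{2/\alpha}/(16T)}^{1}t^{-\alpha}\,dt\right)^{-\frac N2},\qquad0<\sigma\le T^{\frac\alpha2}.
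\end{equation}
\end{theorem}

In \cite{HK} the integral in \eqref{nec2} ends at $1/4$, and the constants are required to have a finite positive upper limit as $\alpha\to1-0$. That statement follows at once from Theorem~\ref{T1}.

Let us compare the proofs. The arguments of \cite{HK,K1} study the average $\int G(t^\alpha,x-z)u(t,x)\,dx$. Its finiteness is not part of the definition of a solution. In \cite{K1} it comes from an integrability assumption on $u$. In \cite{HK} it is proved in a separate step for suitable centers $z$, and a covering argument then handles the other centers. The inequality for the average is derived from the semigroup law, Jensen's inequality, and Mittag-Leffler functions.

We replace the average by
\[
\essinf_{x\in B(z;t^{\alpha/2})}u(t,x).
\]
For every $z$, this is finite for almost all $t$ simply because $u$ is finite almost everywhere. It also commutes with taking the $p$-th power. As a result, none of the steps and tools just listed is needed.

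Infima over balls are a familiar device in Liouville and Fujita type theorems; see Armstrong and Sirakov \cite{AS}, and compare the pointwise lower bounds of Fujishima and Ishige \cite{FI} for initial traces of parabolic systems. The point here is that the infimum satisfies a closed inequality in spite of the memory term, and that this inequality is sharp at $p=p_F$. Its final integration is the usual ODE argument, as in \cite{LS,FHIL,HK}.

We turn to the sufficient conditions.

\begin{theorem}\label{T2}
Let $1<p\le p_F$. There is $c=c(N,p)>0$ such that \eqref{P} has a solution in $[0,T)\times\R^N$ whenever $0<T<\infty$ and
\[
\sup_{z\in\R^N}\mu(B(z;T^{\frac\alpha2}))\le\gamma_2T^{\alpha(\frac N2-\frac1{p-1})},\qquad
\gamma_2:=c\Bigl(1-\frac{\alpha N(p-1)}2\Bigr)^{\frac1{p-1}} .
\]
In particular, $\gamma_2$ has a positive limit as $\alpha\to1-0$ if $p<p_F$, and $\gamma_2=c(1-\alpha)^{N/2}$ if $p=p_F$.
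\end{theorem}

\begin{theorem}\label{T3}
Let $p>p_F$ and $r>1$. There is $\gamma_3=\gamma_3(N,p,r)>0$, independent of $\alpha$, such that \eqref{P} has a solution in $[0,T)\times\R^N$ whenever $0<T<\infty$ and $\mu$ is a nonnegative measurable function with
\begin{equation}\label{suf}
\sup_{z\in\R^N}\left(\int_{B(z;\sigma)}\mu(y)^r\,dy\right)^{\frac1r}\le\gamma_3\sigma^{\frac Nr-\frac2{p-1}},\qquad0<\sigma<T^{\frac\alpha2}.
\end{equation}
\end{theorem}

In \cite{HK} these theorems are proved by two contraction arguments, in two different spaces, and the Morrey estimate is derived from Besov--Morrey theory. The later papers \cite{K2} and \cite{CQW}, and also \cite{OZ}, treat other classes of data or operators. We obtain both theorems from one induction, in which the iterates are always measured by their local $L^p$ norms. The ingredients are classical: the time weight of Weissler \cite{W}, monotone iteration \cite{RS,GMS}, and the Morrey estimate for the heat flow \cite{GM,Kato} (see also \cite{So}). We include a direct proof of that estimate.

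\subsection{Main results II (the limit $\alpha\to1-0$).}
Let $\mathcal B^+(R)$ be the set of nonnegative Radon measures of total mass at most $R$. Let $\mathcal G_\alpha$ be the set of finite nonnegative Radon measures for which \eqref{P} has a global-in-time solution.

\begin{theorem}\label{T4}
Let $p=p_F$. There are $0<C_1\le C_2$, depending only on $N$, such that
\[
\mathcal B^+\bigl(C_1(1-\alpha)^{\frac N2}\bigr)\subset\mathcal G_\alpha\subset\mathcal B^+\bigl(C_2(1-\alpha)^{\frac N2}\bigr),\qquad\tfrac12\le\alpha<1 .
\]
\end{theorem}

The life span $T_\alpha[\mu]$ is the supremum of those $T$ for which \eqref{P} has a solution in $[0,T)\times\R^N$, and it is $0$ if there is no such $T$. For $0<\epsilon<N/2$, put
\[
f_\epsilon(x):=|x|^{-N}\bigl|\log|x|\bigr|^{-\frac N2-1+\epsilon}\chi_{B(0;e^{-3/2})}(x).
\]

\begin{theorem}\label{T5}
Let $p=p_F$ and $0<\epsilon<N/2$. There are $0<C_1\le C_2$, depending only on $N$ and $\epsilon$, with the following property. For every $\kappa>0$ one can find $\alpha(\kappa,\epsilon)\in(0,1)$ such that
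\[
C_1\kappa^{\frac2{N-2\epsilon}}(1-\alpha)^{-\frac N{N-2\epsilon}}\le-\log T_\alpha[\kappa f_\epsilon]\le C_2\kappa^{\frac2{N-2\epsilon}}(1-\alpha)^{-\frac N{N-2\epsilon}}
\]
for $\alpha(\kappa,\epsilon)<\alpha<1$. Thus $T_\alpha[\kappa f_\epsilon]\to0$ as $\alpha\to1-0$.
\end{theorem}

Section~\ref{S2} contains the proof of Theorem~\ref{T1}, and Section~\ref{S3} those of Theorems~\ref{T2} and \ref{T3}. In Section~\ref{S4} we read off Theorems~\ref{T4} and \ref{T5} from one two-sided criterion.

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\section{Necessary conditions}\label{S2}
%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%

Write $\rho_t:=t^{\alpha/2}$. The linear problem enters this section only through the following bound.

\begin{lemma}\label{L:lower}
There is $c=c(N)>0$ such that, for every nonnegative measure $\nu$, every $t>0$, and every $x\in\R^N$,
\[
\min\bigl\{[P_\alpha(t)\nu](x),\,[S_\alpha(t)\nu](x)\bigr\}\ge c\rho_t^{-N}\nu(B(x;5\rho_t)).
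\]
\end{lemma}

\begin{proof}
By \eqref{mom}, $\int_0^\infty(\theta+\theta^{-1/2})h_\alpha\,d\theta\le2+2\sqrt\pi<6$. Markov's inequality shows that $h_\alpha$ gives mass at least $1/2$ to $I:=[12^{-2},12]$. For $\theta\in I$ and $|x-y|<5\rho_t$ we have $\min\{1,\theta\}G(t^\alpha\theta,x-y)\ge c\rho_t^{-N}$. Integrate this against $h_\alpha(\theta)\,d\theta\,d\nu(y)$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{T1}]
Let $u$ be a supersolution. Fix $z\in\R^N$ and $0<\sigma\le\rho_T$, and set
\[
M:=\mu(B(z;\sigma)),\qquad a:=\frac{\sigma^{2/\alpha}}{16},\qquad
V(t):=\rho_t^N\essinf_{x\in B(z;\rho_t)}u(t,x).
\]
We may assume $M>0$. By Fubini's theorem, $V$ is measurable, and it is finite for almost all $t\in(0,T)$.

\smallskip
\noindent\textbf{Step 1.} We bound the two terms of $\Phi[u](t,x)$ for $a<t<T$ and $x\in B(z;\rho_t)$. Since $\sigma\le4\rho_t$, we have $B(z;\sigma)\subset B(x;5\rho_t)$. Hence Lemma~\ref{L:lower} gives
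\begin{equation}\label{lin}
\rho_t^N[P_\alpha(t)\mu](x)\ge cM .
\end{equation}
Next let $0<s<t$ and $d:=\min\{\rho_s,\rho_{t-s}\}$. Since
\[
|x-z|<\rho_t\le\rho_s+\rho_{t-s}=(\rho_s-d)+(\rho_{t-s}+d),
\]
there is a point $w$ with $|w-z|\le\rho_s-d$ and $|w-x|\le\rho_{t-s}+d$. Then
\[
B(w;d)\subset B(z;\rho_s)\cap B(x;3\rho_{t-s}),
\]
and $u(s)\ge\rho_s^{-N}V(s)$ almost everywhere on this ball. Moreover $\rho_td\ge\rho_s\rho_{t-s}$, because $\rho_t\ge\max\{\rho_s,\rho_{t-s}\}$. Lemma~\ref{L:lower} therefore gives
\begin{equation}\label{nonlin}
\rho_t^N[S_\alpha(t-s)u(s)^p](x)\ge c\Bigl(\frac{\rho_td}{\rho_{t-s}}\Bigr)^N\bigl(\rho_s^{-N}V(s)\bigr)^p\ge c\rho_s^{-N(p-1)}V(s)^p .
\end{equation}
Insert \eqref{lin} and \eqref{nonlin} in $u\ge\Phi[u]$, use $(t-s)^{\alpha-1}\ge T^{\alpha-1}$, and take the essential infimum in $x$. For almost all $t\in(a,T)$ we get
\begin{equation}\label{key}
\infty>V(t)\ge W(t):=cM+\int_a^tk(s)V(s)^p\,ds,\qquad k(s):=c\alpha T^{\alpha-1}s^{-\frac{N\alpha}2(p-1)} .
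\end{equation}

\smallskip
\noindent\textbf{Step 2.} The function $W$ is nondecreasing, so by \eqref{key} it is finite on $[a,T)$. It is thus positive and locally absolutely continuous there, with $W'=kV^p\ge kW^p$ almost everywhere. Integrating $-(W^{1-p})'\ge(p-1)k$ gives $(cM)^{1-p}\ge(p-1)\int_a^Tk\,ds$, that is,
\begin{equation}\label{master}
M^{p-1}\,T^{\alpha-1}\int_a^Ts^{-\frac{N\alpha}2(p-1)}\,ds\le\frac{C}{\alpha}.
\end{equation}
For $p=p_F$, the substitution $s=Tt$ turns \eqref{master} into \eqref{nec2}. For general $p$, apply \eqref{master} with $T$ replaced by $\sigma^{2/\alpha}\le T$. The left side is then at least $\frac{15}{16}M^{p-1}\sigma^{2-N(p-1)}$, and \eqref{nec1} follows.
\end{proof}

\begin{remark}
Lemma~\ref{L:lower} also holds for $\alpha=1$ with $P_1(t)=S_1(t)=e^{t\Delta}$. The same proof then yields the classical necessary conditions of \cite{BP,HI}. In that case the integral in \eqref{nec2} equals $\log(16T/\sigma^2)$.
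\end{remark}

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\section{Sufficient conditions}\label{S3}
%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%

\subsection{Preliminaries.}
Define functions on $(0,\infty)\times\R^N$ by
\begin{equation}\label{iter}
u_0:=0,\qquad u_{n+1}:=\Phi[u_n],\qquad\underline u:=\lim_{n\to\infty}u_n .
\end{equation}
The sequence is nondecreasing because $\Phi$ preserves order, and $\underline u=\Phi[\underline u]$ by monotone convergence. So $\underline u$ is a solution in $[0,T)\times\R^N$ as soon as it is finite almost everywhere there.

Fix $\lambda>0$ and $0<T<\infty$. For $1\le r\le p$ and a measurable function $f\ge0$, put
\[
|f|_r:=\sup_{z\in\R^N}\ \sup_{0<\sigma<T^{\alpha/2}}\left(\sigma^{\lambda-N}\int_{B(z;\sigma)}f^r\,dx\right)^{\frac1r},
\qquad b_r:=\frac\lambda2\Bigl(\frac1r-\frac1p\Bigr).
\]
When $r=1$ we allow $f$ to be a measure. Note that $|f^r|_1=|f|_r^r$. Minkowski's integral inequality holds for $|\cdot|_r$, since it holds on each ball.

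\begin{lemma}\label{L:upper}
Let $1\le r<p$ and $b_r<1$. There is $C=C(N,p,\lambda,r)$ such that
\[
|P_\alpha(t)f|_p+|S_\alpha(t)f|_p\le Ct^{-\alpha b_r}|f|_r,\qquad0<t<T .
\]
\end{lemma}

\begin{proof}
Let $\nu:=f^r$, $\tau:=t^\alpha\theta$, and $\sigma:=(t^\alpha\min\{1,\theta\})^{1/2}$. Then $\sigma<T^{\alpha/2}$ and $\sigma^2\le\tau$. For $w\in B(y;\sigma)$ we have $|x-w|^2\le2|x-y|^2+2\tau$, and so $G(\tau,x-y)\le CG(2\tau,x-w)$. Averaging over $w$ and integrating against $d\nu(y)$, we find
\[
e^{\tau\Delta}\nu(x)\le C\sigma^{-N}\int_{\R^N}G(2\tau,x-w)\,\nu(B(w;\sigma))\,dw\le C\sigma^{-\lambda}|\nu|_1 .
\]
By Jensen's inequality,
\[
(e^{\tau\Delta}f)^p\le(e^{\tau\Delta}\nu)^{\frac pr}\le\bigl(C\sigma^{-\lambda}|\nu|_1\bigr)^{\frac pr-1}e^{\tau\Delta}\nu .
\]
Also $|e^{\tau\Delta}\nu|_1\le|\nu|_1$, because $e^{\tau\Delta}\nu$ is an average of translates of $\nu$. Hence
\[
|e^{t^\alpha\theta\Delta}f|_p\le Ct^{-\alpha b_r}\min\{1,\theta\}^{-b_r}|f|_r .
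\]
Integrate against $(1+\theta)h_\alpha(\theta)\,d\theta$. Since $(1+\theta)\min\{1,\theta\}^{-b_r}\le2(\theta^{-b_r}+\theta)$, the lemma follows from \eqref{mom}.
\end{proof}

\begin{proposition}\label{P:ex}
Let $1\le r<p$ and $0<\lambda\le2r/(p-1)$, and put
\[
\beta:=pb_r=\frac{\lambda(p-r)}{2r}\le1,\qquad\eta:=1-\frac{\lambda(p-1)}{2r}\ge0 .
\]
There is $c=c(N,p,\lambda,r)>0$ such that \eqref{P} has a solution in $[0,T)\times\R^N$ whenever
\begin{equation}\label{small}
T^{\alpha\eta}|\mu|_r^{p-1}\le c(1-\alpha\beta).
\end{equation}
\end{proposition}

\begin{proof}
We have $b_r\le b_1\le r/p<1$, so Lemma~\ref{L:upper} applies with the exponents $r$ and $1$. Let $C_*$ be a constant valid for both, and put $L:=2C_*|\mu|_r$. We show by induction that
\begin{equation}\label{ind}
|u_n(t)|_p\le Lt^{-\alpha b_r},\qquad0<t<T .
\end{equation}
This is clear for $n=0$. If it holds for $n$, then $|u_n(s)^p|_1\le L^ps^{-\alpha\beta}$, and
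\[
|u_{n+1}(t)|_p\le\frac L2t^{-\alpha b_r}+C_*L^p\alpha\int_0^t(t-s)^{\alpha(1-b_1)-1}s^{-\alpha\beta}\,ds .
\]
For $x,y\in(0,1]$ we have $\int_0^1(1-s)^{x-1}s^{y-1}\,ds\le1/x+1/y$. To see this, multiply the integrand by $(1-s)^{1-x}+s^{1-y}\ge1$. Since $1-b_1-\beta=\eta-b_r$, it follows that
\[
|u_{n+1}(t)|_p\le Lt^{-\alpha b_r}\left(\frac12+\frac{2C_*L^{p-1}T^{\alpha\eta}}{(1-b_1)(1-\alpha\beta)}\right).
\]
By \eqref{small}, the bracket is at most $1$ if $c$ is small. This proves \eqref{ind}. By monotone convergence $\underline u$ satisfies the same bound, so it is finite almost everywhere in $(0,T)\times\R^N$.
\end{proof}

\subsection{Proof of Theorem~\ref{T2}.}
Take $r=1$ and $\lambda=N$ in Proposition~\ref{P:ex}, which is allowed because $p\le p_F$. Then $\beta=N(p-1)/2$, $\eta=1-\beta$, and $|\mu|_1\le\sup_z\mu(B(z;T^{\alpha/2}))$. The hypothesis of the theorem, with a small constant, therefore implies \eqref{small}. \qed

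\subsection{Proof of Theorem~\ref{T3}.}
By H\"older's inequality, \eqref{suf} remains true when $r$ is decreased, after multiplying $\gamma_3$ by a constant that depends only on $N$. So we may assume $1<r<p$. Take $\lambda=2r/(p-1)$ in Proposition~\ref{P:ex}. Then \eqref{suf} says that $|\mu|_r\le\gamma_3$, while
\[
\eta=0,\qquad1-\alpha\beta\ge1-\beta=\frac{r-1}{p-1}.
\]
Hence \eqref{small} holds for a small $\gamma_3$ that does not depend on $\alpha$. \qed

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\section{The collapse as $\alpha\to1-0$}\label{S4}
%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%

\subsection{Preliminaries.}
By induction, every solution in $[0,T)\times\R^N$ dominates the iterates \eqref{iter} almost everywhere. Thus $\underline u$ is the minimal solution, and $T_\alpha[\mu]$ is its life span. For $0<T\le\infty$, a solution in $[0,T)\times\R^N$ exists exactly when $T\le T_\alpha[\mu]$.

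From now on $p=p_F$, $1/2\le\alpha<1$, and $m(\sigma):=\sup_z\mu(B(z;\sigma))$. There are $0<c_1\le c_2$, depending only on $N$, such that for $0<T<\infty$,
\begin{align}
m(T^{\frac\alpha2})\le c_1(1-\alpha)^{\frac N2}\quad&\Longrightarrow\quad T\le T_\alpha[\mu],\label{A}\\
T\le T_\alpha[\mu]\quad&\Longrightarrow\quad m\bigl((e^{-\frac1{1-\alpha}}T)^{\frac\alpha2}\bigr)\le c_2(1-\alpha)^{\frac N2}.\label{B}
\end{align}
Indeed, \eqref{A} is Theorem~\ref{T2}. For \eqref{B}, take $\sigma^{2/\alpha}=e^{-1/(1-\alpha)}T$ in \eqref{nec2}; this choice of scale is taken from \cite[Section~3.1]{K1}. The integral in \eqref{nec2} is then at least $(1-e^{-1})/(1-\alpha)$.

\subsection{Global-in-time solvability.}
\begin{proof}[Proof of Theorem~\ref{T4}]
If $\mu(\R^N)\le c_1(1-\alpha)^{N/2}$, then \eqref{A} applies to every $T$, so $T_\alpha[\mu]=\infty$. If $T_\alpha[\mu]=\infty$, then letting $T\to\infty$ in \eqref{B} gives $\mu(\R^N)\le c_2(1-\alpha)^{N/2}$.
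\end{proof}

\subsection{Local-in-time solvability.}
\begin{proof}[Proof of Theorem~\ref{T5}]
Let $\mu=\kappa f_\epsilon$ and $q:=N/2-\epsilon$. Since $(q+1)/N<3/2$, the function $f_\epsilon$ is radially nonincreasing. Hence
\[
m(\sigma)=\mu(B(0;\sigma))=\kappa A\max\Bigl\{\log\frac1\sigma,\frac32\Bigr\}^{-q},\qquad A:=\frac{|S^{N-1}|}{q}.
\]
Put $A_j:=(A/c_j)^{1/q}$ for $j=1,2$, and
\[
\Lambda:=\kappa^{\frac2{N-2\epsilon}}(1-\alpha)^{-\frac N{N-2\epsilon}} .
\]
Then $m(\sigma)\le c_j(1-\alpha)^{N/2}$ if and only if $\max\{\log(1/\sigma),3/2\}\ge A_j\Lambda$. Because $N/(N-2\epsilon)>1$, we can choose $\alpha(\kappa,\epsilon)\in[1/2,1)$ so that
\[
A_2\Lambda\ge\frac1{1-\alpha}\ge2\qquad\text{for }\alpha(\kappa,\epsilon)<\alpha<1 .
\]

For $T=e^{-4A_1\Lambda}$ we have $\log T^{-\alpha/2}\ge A_1\Lambda$. So \eqref{A} gives $-\log T_\alpha[\mu]\le4A_1\Lambda$. Conversely, for every finite $T\in(0,T_\alpha[\mu]]$, \eqref{B} gives
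\[
\frac\alpha2\Bigl(\frac1{1-\alpha}-\log T\Bigr)\ge A_2\Lambda,
\qquad\text{so}\qquad
-\log T\ge2A_2\Lambda-\frac1{1-\alpha}\ge A_2\Lambda .
\]
The theorem follows with $C_1=A_2$ and $C_2=4A_1$.
\end{proof}

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\section*{Conclusion}
%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
The results of \cite{HK} rest on two elementary kernel bounds, Lemmas~\ref{L:lower} and \ref{L:upper}, and both are uniform in $\alpha$. At $p=p_F$, the lower estimate \eqref{key} and the upper estimate \eqref{ind} lead to the same integral $\int_0^1s^{-\alpha}\,ds=1/(1-\alpha)$. Its power $-1/(p-1)=-N/2$ is the mass threshold $(1-\alpha)^{N/2}$ that governs both forms of the collapse.

\end{document}
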